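\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{url,hyperref}
\usepackage[margin=2.5cm,includehead,includefoot]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGaL}{P\Gamma L}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\sgn}{sgn}

\title[Locally triangular graphs and ordered cliques]{Locally triangular graphs with symmetry:\\ a short proof using ordered cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bamberg, Devillers, Fawcett and Praeger determined the connected locally triangular graphs that are locally rank 3, together with all groups that act on them in this way. We give a short, computer-free proof of their theorem. The Coxeter group of type $D_n$ acts on the ordered $n$-cliques of any graph that is locally $T_n$, where $n\geq 5$, and an index calculation in this group finds the graph and its groups simultaneously. The proof needs no rectagraphs, covering theorems or results on hearts of permutation modules. The same method gives their classification of locally $4$-homogeneous rectagraphs.
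\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Let $\Gamma$ be a finite simple graph. For a graph $\Delta$, one calls $\Gamma$ \textit{locally $\Delta$} when each neighbourhood $\Gamma(u)$ induces a copy of $\Delta$. Local conditions can also be placed on a group $G\leq\Aut(\Gamma)$. Following \cite{BDFP}, we call $\Gamma$ \textit{locally rank $3$ with respect to $G$} when each stabiliser $G_u$ is transitive on $\Gamma(u)$ and has exactly three orbits on $\Gamma(u)\times\Gamma(u)$. If such a group $G$ exists, then $\Gamma$ is \textit{locally rank $3$}.

\subsection*{Locally triangular and locally rank 3 graphs}
The \textit{triangular graph} $T_n$, for $n\geq 2$, is the line graph of $K_n$, and a graph is \textit{locally triangular} when each of its neighbourhoods induces a triangular graph. The purpose of this paper is to give a simpler proof of the following result of Bamberg, Devillers, Fawcett and Praeger.

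\begin{thm}[{\cite[Theorem 1.1]{BDFP}}]
\label{main}
Up to isomorphism, the connected graphs that are both locally triangular and locally rank $3$ are exactly the halved graphs of
\begin{itemize}
\item[(i)] the cubes $Q_n$, for $n\geq 3$;
\item[(ii)] the folded cubes $\Box_n$, for even $n\geq 8$;
\item[(iii)] the bipartite double $\Gamma(C_{23}).2$ of the coset graph of the binary Golay code;
\item[(iv)] the coset graph $\Gamma(C_{24})$ of the extended binary Golay code.
\end{itemize}
The groups with respect to which they are locally rank $3$ are exactly those in Table~\ref{tab}.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\hline
$\Gamma$ & $n$ & $G$\\
\hline
$\tfrac12Q_n$ & $3$ & $A_4$\\
 & $4$ & $2^4\rtimes S_4$, $2^3\rtimes S_4$, $(2^3\rtimes A_4).2$\\
 & $n\geq 5$ & $2^{n-1}\rtimes S_n$, $2^{n-1}\rtimes A_n$\\
 & $9$ & $2^8\rtimes\PGaL_2(8)$\\
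 & $11,12,23,24$ & $2^{n-1}\rtimes M_n$\\
$\tfrac12\Box_n$ & $n\geq 8$ even & $2^{n-2}\rtimes S_n$, $2^{n-2}\rtimes A_n$\\
 & $12,24$ & $2^{n-2}\rtimes M_n$\\
$\tfrac12\Gamma(C_{23}).2$ & $23$ & $2^{11}\rtimes M_{23}$\\
$\tfrac12\Gamma(C_{24})$ & $24$ & $2^{11}\rtimes M_{24}$\\
\hline
\end{tabular}
\medskip
\caption{The groups of Theorem \ref{main} (see \S\ref{codes} and Lemma \ref{small} for the actions)}
\label{tab}
\end{table}

The proof in \cite{BDFP}, which is the only earlier one that we know, has several stages. The graph is realised as a halved graph of a rectagraph, and the rectagraph is covered by a cube, using \cite[Propositions 4.3.6 and 4.3.9]{BCN}. Automorphisms are then lifted to the cube, following unpublished work of Matsumoto. The rectagraphs are classified using Mortimer's results on hearts of permutation modules \cite{Mor} and a {\sf MAGMA} computation, and a further argument determines the groups. Fawcett \cite[Theorems 1.1 and 1.5]{Faw} later built on the first two stages to describe all connected locally triangular graphs, and their automorphism groups, in terms of quotients of cubes.

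We replace this structure theory by one observation. For $n\geq 5$, the group $S_n$ acts in two ways on the ordered $n$-cliques of a locally $T_n$ graph: by reordering the clique, and by relabelling the neighbourhood of its first vertex. The two actions agree on $S_{n-1}$ and the two remaining generators commute, which is the Coxeter presentation of type $D_n$ (Lemma \ref{action}). An index calculation in the Coxeter group $2^{n-1}\rtimes S_n$ then shows at once that $\Gamma$ comes from a linear code and that $G$ contains all translations (Proposition \ref{reduction}). The minimum distance of the code is large enough for it to be identified by hand (Lemma \ref{invariant}).

Besides the Coxeter presentation and textbook facts about the Mathieu groups and Golay codes, the proof quotes only the list of subgroups of $S_n$ that have rank $3$ on $2$-subsets. This list, also used in \cite{BDFP}, depends on the classification of the finite simple groups. It cannot be dispensed with, since it can be read off from the rows for $\tfrac12Q_n$ in Table~\ref{tab}.

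The idea of letting a Coxeter group act on flags, and recovering an object and its automorphisms from a flag stabiliser, is borrowed from the theory of abstract polytopes; see Hartley \cite{Har}. The $n$-cliques already appear in the proof of \cite[Proposition 4.3.9]{BCN}, and the relevance of the Coxeter complex of type $D_n$ is known from the theory of semibiplanes; see, for example, \cite{BP}. Lemma \ref{action} is essentially a reformulation of Fawcett's description, and our contribution there is the direct proof.

\subsection*{Rectagraphs}
A \textit{rectagraph} is a connected graph without triangles in which any two vertices at distance $2$ have exactly two common neighbours. Write $\Pi_i(u)$ for the set of vertices at distance $i$ from $u$ in a graph $\Pi$. The conditions $a_2=0$ and $c_3=3$ mean that, for every $u$, the set $\Pi_2(u)$ contains no edge and each vertex of $\Pi_3(u)$ has exactly three neighbours in $\Pi_2(u)$. We do not need the second main result of \cite{BDFP} to prove Theorem \ref{main}, but our method gives it as well.

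\begin{thm}[{\cite[Theorem 1.3]{BDFP}}]
\label{main rect}
Consider the rectagraphs $\Pi$ with $a_2=0$ and $c_3=3$ that have a vertex $u$ of valency at least $4$ for which $\Aut(\Pi)_u$ is transitive on the $4$-subsets of $\Pi(u)$. Up to isomorphism, they are exactly
\[
Q_n\ (n\geq 4),\qquad \Box_n\ (n\geq 7),\qquad \Gamma(C_{23}).2,\qquad \Gamma(C_{23}),\qquad \Gamma(C_{24}).
\]
\end{thm}

\subsection*{Outline}
The groups and codes are dealt with in \S\ref{prelim}, and the action on ordered cliques is constructed in \S\ref{loc tri}. We prove Theorem \ref{main} in \S\ref{loc rank 3} and Theorem \ref{main rect} in \S\ref{rect}.

\section{Preliminaries}
\label{prelim}

\subsection{Notation and basic definitions}
\label{notation}
Permutations and graph automorphisms are written on the left. A \textit{pair} is a $2$-subset $ij:=\{i,j\}$ of $[n]:=\{1,\ldots,n\}$. Thus the vertices of $T_n$ are the pairs, and distinct pairs are adjacent when they meet. The graph induced on $\Gamma(u)$ is $[\Gamma(u)]$, and $K_{m[2]}$ is the complement of a perfect matching on $2m$ vertices.

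Let $e_1,\ldots,e_n$ be the standard basis of $\F_2^n$, let $e_{ij}:=e_i+e_j$, and let $\one$ be the all-ones vector. We write $|a|$ for the weight of $a\in\F_2^n$ and $E_n$ for the subspace of vectors of even weight. The group $S_n$ acts linearly on $\F_2^n$ by ${}^\sigma e_i:=e_{\sigma(i)}$. Elements of $\F_2^n\rtimes S_n$ are written as products $a\sigma$, where $\sigma a\sigma^{-1}={}^\sigma a$.

For $n\geq 4$, the group $E_n\rtimes S_n$ is the Coxeter group of type $D_n$ \cite[Proposition 8.2.3]{BB}. That is, it is generated by $s_i:=(i\ \,i{+}1)$ for $1\leq i<n$ and $s_0:=e_{12}s_1$, with the following defining relations.
\begin{itemize}
\item[(R1)] The sequence $s_1,s_2,\ldots,s_{n-1}$ satisfies the Coxeter relations of $S_n$: each term has square $1$, each product of two consecutive terms has cube $1$, and non-consecutive terms commute.
\item[(R2)] The sequence $s_0,s_2,\ldots,s_{n-1}$ satisfies the same relations.
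\item[(R3)] $s_0s_1=s_1s_0$.
\end{itemize}

\subsection{Multiply transitive groups}
A permutation group is \textit{$4$-homogeneous} if it is transitive on $4$-subsets. The next theorem combines the classification of the $4$-transitive groups \cite[Theorem 4.11]{Cam} with results of Higman \cite[Lemma 5]{Hig} for (i) and Kantor \cite{Kan} for (ii). All groups have their usual actions. Part (ii) is needed only for Theorem \ref{main rect}.

\begin{thm}
\label{groups}
Let $H\leq S_n$.
\begin{itemize}
\item[(i)] For $n\geq 5$, the group $H$ is transitive of rank $3$ on pairs if and only if it is $A_n$, $S_n$, $\PGaL_2(8)$ with $n=9$, or $M_n$ with $n\in\{11,12,23,24\}$.
\item[(ii)] If $n\geq 8$ and $H$ is $4$-homogeneous, then $H$ is a group from (i), or $\PSL_2(8)$ with $n=9$, or $\PGaL_2(32)$ with $n=33$.
\end{itemize}
\end{thm}

\begin{lemma}
\label{index}
Let $H\leq M\leq S_n$, where $n\geq 5$ and $H$ is transitive of rank $3$ on pairs. If $|M:H|$ is a power of $2$, then $|M:H|\leq 2$.
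\end{lemma}

\begin{proof}
Since $M$ lies between two groups of rank $3$ on pairs, it also occurs in Theorem \ref{groups}~(i). The five groups there that do not contain $A_n$ have distinct degrees $n\geq 9$. So if $|M:H|>2$, then $H$ is one of these five and $M\geq A_n$. But then $3^4$ divides $|M|$ and not $|H|$, a contradiction.
\end{proof}

\subsection{Coset graphs of binary linear codes}
\label{codes}
A \textit{code} is a subspace $C$ of $\F_2^n$, and it is \textit{even} if $C\leq E_n$. Its \textit{minimum distance} $d(C)$ is the least weight of a non-zero word, with $d(0)=\infty$, and $\Aut(C)$ is its stabiliser in $S_n$. Codes in the same $S_n$-orbit are \textit{equivalent}. The \textit{coset graph} $\Gamma(C)$ is the Cayley graph of $\F_2^n/C$ with respect to the cosets $e_i+C$. In particular, $Q_n=\Gamma(0)$ and $\Box_n=\Gamma(\langle\one\rangle)$.

We use the description of the Golay code as a quadratic residue code \cite[Chapters 16 and 20]{MS}. As $2$ has order $11$ modulo $23$, the space $\F_2^{23}$ splits under a $23$-cycle into pairwise non-isomorphic irreducible modules
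\begin{equation}
\label{split}
\F_2^{23}=\langle\one\rangle\oplus A\oplus B,\qquad\text{where } A\oplus B=E_{23}\text{ and }\dim A=\dim B=11.
\end{equation}
The codes $A\oplus\langle\one\rangle$ and $B\oplus\langle\one\rangle$ are equivalent, and either is the \textit{Golay code} $C_{23}$. Appending a parity check gives the \textit{extended Golay code} $C_{24}$. The codes $C_{23}$, $C_{23}\cap E_{23}$ and $C_{24}$ have minimum distances $7$, $8$ and $8$, and automorphism groups $M_{23}$, $M_{23}$ and $M_{24}$. The map $a\mapsto(a+C_{23},|a|\bmod 2)$ identifies $\Gamma(C_{23}\cap E_{23})$ with the bipartite double $\Gamma(C_{23}).2$.

Let $C$ be an even code with no words of weight $2$. Then $\Gamma(C)$ is bipartite. Its \textit{halved graphs}, obtained from its two parts by joining vertices at distance $2$, are both isomorphic to the Cayley graph $\tfrac12\Gamma(C)$ of $E_n/C$ with respect to the cosets $e_{ij}+C$. This graph is connected. For $H\leq\Aut(C)$, the group $(E_n/C)\rtimes H$ acts on it by translations and coordinate permutations, and these are the actions meant in Table \ref{tab} for $n\geq 5$.

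\begin{lemma}
\label{examples}
Let $C$ be an even code of length $n\geq 5$ with no words of weight $2$. The map $ij\mapsto e_{ij}+C$ is an isomorphism from $T_n$ to the neighbourhood of $0+C$ in $\tfrac12\Gamma(C)$ if and only if $d(C)\geq 8$. In this case, $\tfrac12\Gamma(C)$ is locally $T_n$, and it is locally rank $3$ with respect to $(E_n/C)\rtimes H$ whenever $H\leq\Aut(C)$ is transitive of rank $3$ on pairs.
\end{lemma}

\begin{proof}
The map is surjective and sends edges to edges. It is injective exactly when $C$ has no word of weight $4$. If so, then disjoint pairs $ij$ and $k\ell$ have adjacent images exactly when $C$ contains a word $e_{ij}+e_{k\ell}+e_{rs}$, which must have weight $6$. This proves the first claim. The others follow because $(E_n/C)\rtimes H$ is vertex-transitive and $H$ is the stabiliser of $0+C$.
\end{proof}

The next result is known: in \cite{BDFP} it comes from \cite{Mor} and a computation. The bound on $d(C)$ allows a direct argument.

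\begin{lemma}
\label{invariant}
Let $H\leq S_n$ be a group listed in Theorem \ref{groups}, and let $C$ be an $H$-invariant code with $d(C)\geq 7$. Then $C$ is equivalent to $0$, $\langle\one\rangle$, $C_{23}\cap E_{23}$, $C_{23}$ or $C_{24}$.
\end{lemma}

\begin{proof}
We may assume that $C$ has a word $c\neq 0,\one$. Then $|C|\geq 4$, since $H$ is transitive. Let $k$ be the number of zeros of $c$, so that $1\leq k\leq n-7$. If $H\geq A_n$ or $n\in\{9,11,12\}$, then $H$ is $(n-7)$-transitive. Hence $C$ contains every vector with $k$ zeros, and two of these are at distance $2$, a contradiction.

Let $H$ be $M_{23}$ or $M_{24}$, and let $z\in H$ be a $23$-cycle. A code of length $23$ that is invariant under a $23$-cycle is a sum of some of the modules in \eqref{split}. If it has at least four words and none of weight $2$, then it is therefore $A$ or $A\oplus\langle\one\rangle$, up to interchanging $A$ and $B$. This settles the case $n=23$. For $n=24$, deleting the coordinate fixed by $z$ maps $C$ bijectively onto such a code $C^*$. The deleted coordinate is a $z$-invariant linear form on $C^*$. It vanishes on the non-trivial irreducible module $A$, but it is non-zero since $H$ is transitive. Thus $C^*=A\oplus\langle\one\rangle$ and the form is the parity check, so $C$ is equivalent to $C_{24}$.

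The remaining group $\PGaL_2(32)$ is needed only for Theorem \ref{main rect}. It has a subgroup of order $32$ with orbits $\{i\}$ and $[33]\setminus\{i\}$. This $2$-group fixes a non-zero vector of the non-zero space $C\cap E_{33}$, and that vector can only be $\one+e_i$. By transitivity, $C$ contains $\one+e_j$ for all $j$, again contradicting $d(C)\geq 7$.
\end{proof}

\section{Locally triangular graphs}
\label{loc tri}

In this section, $\Gamma$ is a connected locally $T_n$ graph with $n\geq 5$. Let $X$ be the set of ordered $n$-cliques $x=(v_1,\ldots,v_n)$ of $\Gamma$, and define $p:X\to V\Gamma$ by $p(x):=v_1$. The group $\Aut(\Gamma)$ acts entrywise on $X$, on the left.

\begin{lemma}
\label{action}
The group $W:=E_n\rtimes S_n$ has a transitive right action on $X$ that commutes with $\Aut(\Gamma)$ and has the following properties.
\begin{itemize}
\item[(i)] For each $u\in V\Gamma$, the fibre $p^{-1}(u)$ is an $S_n$-orbit.
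\item[(ii)] For each $x\in X$, the map $ij\mapsto p(xe_{ij})$ is an isomorphism from $T_n$ to $[\Gamma(p(x))]$.
\end{itemize}
\end{lemma}

\begin{proof}
As $n\geq 5$, an $(n-1)$-clique of $T_n$ consists of all the pairs through one point. Hence $\Aut(T_n)=S_n$ acts regularly on the ordered $(n-1)$-cliques of $T_n$. It follows that
\[
(u,f)\longmapsto\bigl(u,f(12),f(13),\ldots,f(1n)\bigr)
\]
is a bijection onto $X$ from the set of all $(u,f)$, where $u\in V\Gamma$ and $f:T_n\to[\Gamma(u)]$ is an isomorphism. Identify the two sets. Let $S_n$ act by $(u,f)\sigma:=(u,f\circ\sigma)$, and let $s_0$ act by interchanging the first two entries of a clique.

We check the relations of \S\ref{notation}. Relation (R1) is automatic. For $i\geq 2$, the element $s_i$ interchanges entries $i$ and $i+1$, so (R2) holds too. For $x=(u,f)=(v_1,\ldots,v_n)$, we have
\[
xs_1=(v_1,v_2,v_3',\ldots,v_n'),
\]
where $v_j':=f(2j)$ is the unique common neighbour of $v_1$, $v_2$ and $v_j$ outside $\{v_1,\ldots,v_n\}$. This description of $v_j'$ is symmetric in $v_1$ and $v_2$, which gives (R3). Thus $W$ acts on $X$. By construction, the action commutes with $\Aut(\Gamma)$ and satisfies (i).

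For every $x=(u,f)$, we have $p(xe_{12})=p(xs_0s_1)=p(xs_0)=f(12)$. If $\sigma\in S_n$ maps $12$ to $ij$, then $e_{ij}=\sigma e_{12}\sigma^{-1}$, and so
\[
p(xe_{ij})=p\bigl((x\sigma)e_{12}\bigr)=(f\circ\sigma)(12)=f(ij).
\]
This proves (ii). Finally, a $W$-orbit is a union of fibres by (i), and its image under $p$ is closed under taking neighbours by (ii). Since $\Gamma$ is connected, $W$ is transitive.
\end{proof}

\section{Locally rank 3 graphs}
\label{loc rank 3}

We begin with two easy consequences of connectivity.

\begin{lemma}
\label{transitive}
Let $\Gamma$ be connected, locally triangular, and locally rank $3$ with respect to $G$. Then $\Gamma$ is locally $T_n$ for some $n\geq 3$, and $G$ is transitive on $V\Gamma$.
\end{lemma}

\begin{proof}
If $[\Gamma(u)]\simeq T_n$, then each edge at $u$ lies in $2(n-2)$ triangles, so $n$ is the same at adjacent vertices. The rank condition excludes $n=2$. Hence adjacent vertices have a common neighbour $w$, and so they lie in the same $G_w$-orbit.
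\end{proof}

The following is the main step.

\begin{prop}
\label{reduction}
Let $\Gamma$ be connected, locally $T_n$ with $n\geq 5$, and locally rank $3$. Then there are an even code $C\leq\F_2^n$ with $d(C)\geq 8$ and an isomorphism $\Gamma\simeq\tfrac12\Gamma(C)$ under which every group $G$ with respect to which $\Gamma$ is locally rank $3$ takes the form $(E_n/C)\rtimes H$, where $H\leq\Aut(C)$ is transitive of rank $3$ on pairs.
\end{prop}

\begin{proof}
Let $W$ act on $X$ as in Lemma \ref{action}. Fix $x\in X$, let $u:=p(x)$, and let $C$ be the stabiliser of $x$ in $W$. Define $\varphi:E_n\to V\Gamma$ by $\varphi(a):=p(xa)$. None of this depends on a choice of $G$.

Now suppose that $\Gamma$ is locally rank $3$ with respect to $G$, and put
\[
L:=\{w\in W:xw\in Gx\},\qquad H:=L\cap S_n.
\]
As $G$ commutes with the transitive group $W$, only the identity of $G$ fixes $x$. So for each $w\in L$, there is a unique $\theta(w)\in G$ with $\theta(w)x=xw$. Since $\theta(w)\theta(w')x=xww'$, the set $L$ is a subgroup of $W$ and $\theta:L\to G$ is a homomorphism. It has kernel $C$, and it is surjective because $W$ is transitive. For $b\sigma\in L$ and $a\in E_n$, we have
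\begin{equation}
\label{equivariant}
\theta(b\sigma)\varphi(a)=p(xb\sigma a)=\varphi(b+{}^\sigma a).
\end{equation}
Lemma \ref{action} (i) gives $\theta(H)=G_u$. By \eqref{equivariant} and Lemma \ref{action} (ii), the group $H$ acts on pairs as $G_u$ acts on $\Gamma(u)$, so it is transitive of rank $3$.

\smallskip
\textit{We claim that $L=E_n\rtimes H$.} Given $a\in E_n$, Lemma \ref{transitive} provides $g\in G$ with $p(gx)=p(xa)$. Then $gx=xa\sigma$ for some $\sigma\in S_n$, and $a\sigma\in L$. Thus $L$ meets every left coset of $S_n$ in $W$. Writing $D:=L\cap E_n$, and $M$ for the projection of $L$ to $S_n$, we obtain
\[
2^{n-1}=|L:H|=|D|\,|M:H|.
\]
By Lemma \ref{index}, the subgroup $D$ has index at most $2$ in $E_n$. It therefore contains one of $e_{12}$, $e_{13}$ and their sum $e_{23}$. Since $H$ normalises $D$ and is transitive on pairs, $D=E_n$, as claimed.

\smallskip
\textit{Next we claim that $C\leq E_n$.} Let $c=b\sigma\in C$. As $C$ is normal in $L$ and $e_{ij}\in L$, the commutator $ce_{ij}c^{-1}e_{ij}={}^\sigma e_{ij}+e_{ij}$ lies in $C$. Hence $\varphi({}^\sigma e_{ij})=\varphi(e_{ij})$. By Lemma \ref{action} (ii), the permutation $\sigma$ fixes every pair, so $\sigma=1$.

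\smallskip
Thus $C$ is an even code and $H\leq\Aut(C)$. The map $\varphi$ is surjective because $X=xE_nS_n$. Moreover, $\varphi(a)=\varphi(b)$ if and only if $b\sigma a^{-1}\in C$ for some $\sigma\in S_n$, that is, if and only if $a+b\in C$. By Lemma \ref{action} (ii), the neighbours of $\varphi(a)$ are the vertices $\varphi(a+e_{ij})$. So $C$ has no word of weight $2$, and $\varphi$ induces an isomorphism $\tfrac12\Gamma(C)\to\Gamma$. Lemmas \ref{action}~(ii) and \ref{examples} now give $d(C)\geq 8$, and \eqref{equivariant} identifies $G=\theta(L)$ with $(E_n/C)\rtimes H$.
\end{proof}

Two small cases remain. In the second, we write $\Aut(K_{4[2]})=\F_2^4\rtimes S_4$, where $e_i$ interchanges the two vertices in the $i$-th part and $S_4$ permutes the parts.

\begin{lemma}
\label{small}
\leavevmode
\begin{itemize}
\item[(i)] The only connected locally $T_3$ graph is $K_4\simeq\tfrac12Q_3$. It is locally rank $3$ with respect to $G$ if and only if $G=A_4$.
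\item[(ii)] The only connected locally $T_4$ graph is $K_{4[2]}\simeq\tfrac12Q_4$. It is locally rank $3$ with respect to $G$ if and only if $G$ is $\F_2^4\rtimes S_4$, the kernel $E_4\rtimes S_4$ of $a\sigma\mapsto(-1)^{|a|}$, or the kernel $(E_4\rtimes A_4).2$ of $a\sigma\mapsto(-1)^{|a|}\sgn(\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Here $T_3=K_3$, so the graph is $K_4$. The rank condition says that every vertex stabiliser in $G$ has order $3$, that is, $G=A_4$.

(ii) Let $\Gamma$ be connected and locally $T_4\simeq K_{3[2]}$, and fix a vertex $u$. Each $v\in\Gamma(u)$ has a unique neighbour $v^*$ at distance $2$ from $u$. If $v,w\in\Gamma(u)$ are adjacent, then $w$ is adjacent to $v^*$ in $[\Gamma(v)]$, so $w^*=v^*$. Hence all the $v^*$ coincide. As $\Gamma$ is connected of valency $6$, it has eight vertices and is $K_{4[2]}$.

Each vertex of $T_4$ is non-adjacent to just one other, so a subgroup of $\Aut(T_4)$ is transitive of rank $3$ exactly when it is transitive on ordered edges. By Lemma \ref{transitive}, the condition on $G$ is therefore that it be transitive on the ordered triangles of $\Gamma$. The full group is transitive on these, and one stabiliser is $\langle e_4\rangle$. So the proper subgroups that qualify are the kernels of the homomorphisms to $\{\pm1\}$ that send $e_4$ to $-1$. Such a homomorphism sends every $e_i$ to $-1$, and its restriction to $S_4$ is either trivial or $\sgn$.
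\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{transitive} and \ref{small}, we need only consider connected locally $T_n$ graphs with $n\geq 5$. Proposition \ref{reduction} and Lemma \ref{examples} show that the locally rank $3$ graphs and their groups are exactly
\[
\Gamma=\tfrac12\Gamma(C),\qquad G=(E_n/C)\rtimes H,
\]
where $C$ is an even code with $d(C)\geq 8$ and $H\leq\Aut(C)$ is a group from Theorem \ref{groups} (i). By Lemma \ref{invariant}, up to equivalence $C$ is $0$, or $\langle\one\rangle$ with $n\geq 8$ even, or $C_{23}\cap E_{23}$, or $C_{24}$. These codes give the graphs (i)--(iv). The first two are invariant under every group of degree $n$ in Theorem \ref{groups} (i), while for the last two the only choice is $H=\Aut(C)=M_n$. This yields Table~\ref{tab}.
\end{proof}

\section{Rectagraphs}
\label{rect}

Let $\Pi$ be a rectagraph with $a_2=0$ and $c_3=3$. A \textit{frame} is a tuple $x=(u;u_1,\ldots,u_n)$ consisting of a vertex $p(x):=u$ and an ordering of its neighbours. For $i\neq j$, let $u_{ij}$ be the common neighbour of $u_i$ and $u_j$ other than $u$, and put $u_{ii}:=u$. Each vertex of $\Pi_2(u)$ is $u_{ij}$ for exactly one pair $ij$, so $u_{i1},\ldots,u_{in}$ is an ordering of the neighbours of $u_i$. In particular, $\Pi$ is regular of valency $n$.

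The next lemma takes the place of Lemma \ref{action}. Its proof uses the standard argument that three edges at a vertex lie in a $3$-cube (cf.\ \cite[\S4.3B]{BCN}).

\begin{lemma}
\label{frames}
The rules
\[
x\sigma:=(u;u_{\sigma(1)},\ldots,u_{\sigma(n)}),\qquad xe_i:=(u_i;u_{i1},\ldots,u_{in})
\]
define a transitive right action of $\F_2^n\rtimes S_n$ on the frames of $\Pi$, and this action commutes with $\Aut(\Pi)$.
\end{lemma}

\begin{proof}
The definitions give $(xe_i)e_i=x$ and $(x\sigma)e_i=(xe_{\sigma(i)})\sigma$. To obtain an action, it remains to show that $(xe_i)e_j=(xe_j)e_i$ for $i\neq j$. Both frames are based at $u_{ij}$, with $u_j$ in position $i$ and $u_i$ in position $j$. For $k\neq i,j$, position $k$ of the first holds the common neighbour $z\neq u_i$ of $u_{ij}$ and $u_{ik}$. Position $k$ of the second holds the common neighbour of $u_{ij}$ and $u_{jk}$ other than $u_j$.

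The only common neighbour of $u_{ij}$ and $u_{ik}$ in $\Pi(u)$ is $u_i$, and $a_2=0$, so $z\in\Pi_3(u)$. As $c_3=3$, the vertex $z$ has exactly one further neighbour $y\in\Pi_2(u)$. The common neighbour of $z$ and $u_j$ other than $u_{ij}$ lies in $\Pi_2(u)$ and is not $u_{ik}$, so it is $y$. Similarly, $y$ is adjacent to $u_k$. Thus $y=u_{jk}$, and the two frames agree in position $k$.

The action clearly commutes with $\Aut(\Pi)$. It is transitive because $\Pi$ is connected, as in the proof of Lemma \ref{action}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main rect}]
Let $\Pi$ and $u$ be as in the statement, and let $n\geq 4$ be the valency. Fix a frame $x$ at $u$, and let $C$ be its stabiliser in $\F_2^n\rtimes S_n$. Counting frames gives $|C|\,|V\Pi|=2^n$, so $C$ is a $2$-group. Each of the $\tbinom n2$ vertices of $\Pi_2(u)$ has $n-2$ neighbours in $\Pi_3(u)$, and $c_3=3$. Hence the number of vertices within distance $3$ of $u$ is
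\begin{equation}
\label{ball}
1+n+\tbinom n2+\tbinom n3.
\end{equation}

Let $H\leq S_n$ be the $4$-homogeneous group induced by $\Aut(\Pi)_u$ on the indices of $u_1,\ldots,u_n$. If $\sigma\in H$, then $x\sigma=gx$ for some $g\in\Aut(\Pi)$, so $x\sigma$ has the same stabiliser as $x$. Thus $H$ normalises $C$, and therefore also the projection $P$ of $C$ to $S_n$.

We claim that $P=1$. If $n\leq 6$, then \eqref{ball} exceeds $2^{n-1}$, so $C$ is trivial. Otherwise, note that $P$ is a normal $2$-subgroup of the $4$-homogeneous, hence transitive, group $PH$. If $n=7$, then the common length of the $P$-orbits divides $7$, so $P=1$. If $n\geq 8$, then $PH$ has a non-abelian simple socle by Theorem \ref{groups} (ii), and again $P=1$.

So $C$ is an $H$-invariant code. As at the end of the proof of Proposition \ref{reduction}, the map $a+C\mapsto p(xa)$ is a bijection from $\F_2^n/C$ to $V\Pi$. It is an isomorphism $\Gamma(C)\to\Pi$, since the neighbours of $p(xa)$ are the vertices $p(xae_i)$. By \eqref{ball}, the vectors of weight at most $3$ lie in distinct cosets of $C$, so $d(C)\geq 7$. For $n\leq 7$, this forces $C=0$, or $n=7$ and $C=\langle\one\rangle$. For $n\geq 8$, Theorem \ref{groups} (ii) and Lemma \ref{invariant} apply. In all cases, $\Pi$ is one of the listed graphs.

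Conversely, each listed graph is $\Gamma(C)$ for a code $C$ such that $d(C)\geq 7$ and $\Aut(C)$ is $4$-homogeneous. A sum of at most six basis vectors lies in $C$ only if it is zero, so $\Gamma(C)$, like $Q_n$, is a rectagraph with $a_2=0$ and $c_3=3$. The group $\Aut(C)$ fixes the vertex $0+C$ and is $4$-homogeneous on its neighbours.
\end{proof}

\end{document}
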